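\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Sunflowers and the nonexistence of BH(16,15) matrices]{Equidistant rows, sunflowers, and the nonexistence of BH(16,15) matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bruzda, Czifra, Nagy, and Sz\"oll\H{o}si recently proved that no Butson Hadamard matrix of order $16$ exists over the $15$th roots of unity. Their proof rests on a computer classification of cube root matrices, and on the rank of a $376\times240$ matrix over $\mathrm{GF}(5)$.

We give a short elementary proof that needs no computer. We show that at least six rows of the cube root projection form a sunflower, and that four linear equations modulo $5$ then lead to a contradiction.
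\end{abstract}
\maketitle

\section{Introduction}
Write $\langle\cdot,\cdot\rangle$ for the standard inner product on $\mathbb{C}^n$, and $\mathrm{BH}(n,q)$ for the set of $n\times n$ matrices $H$ whose entries are $q$th roots of unity and which satisfy $HH^\ast=nI$. These are the Butson Hadamard matrices \cite{Butson}. For their role in combinatorics and in quantum information theory, see \cite{EKLO,TZ}.

The basic problem is to decide when $\mathrm{BH}(n,q)$ is empty. Obstructions come from algebraic number theory \cite{Winterhof}, from vanishing sums of roots of unity \cite{LamLeung}, and from positive definite functions \cite{CMS}. For $q=15$, the orders $8$, $11$, and $13$ were excluded by Lampio, \"Osterg{\aa}rd, and Sz\"oll\H{o}si \cite{LOS}.

Very recently, Bruzda, Czifra, Nagy, and Sz\"oll\H{o}si \cite{BCNS} excluded the orders $16$ and $17$ by studying the entrywise fifth power of $H$. For order $16$ they restrict its Gram matrix by determinant arguments, and then carry out three machine computations: they generate certain $8\times16$ submatrices up to equivalence, complete them by a clique search, and show by Gaussian elimination in $240$ unknowns that the only completion does not lift to a Butson matrix. We know of no other proof.

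In Section~\ref{sec2} we prove their result \cite[Theorem~2.9]{BCNS} by hand, as Theorem~\ref{main}. Our starting point, Lemma~\ref{classes}, is essentially taken from \cite[Lemmas~2.2, 2.3, and~2.7]{BCNS}, and we reprove it by counting. It splits the rows of the projection into at most three equidistant codes of distance $4$. There are two new steps. Proposition~\ref{sunflower} shows that the largest code is a sunflower, and takes the place of the classification. Lemma~\ref{star} forbids a configuration of six rows, and takes the place of the Gaussian elimination.

The principle that large equidistant codes are sunflowers is due to Deza \cite{Deza}; see also \cite{DF,HHY}. The general theorems need more than the six words available here, so we argue directly. The configurations on five and seven columns that we must exclude were suggested by the quaternary codes $e_5$ and $e_7$ of \cite{MOSW}. No result of these papers is used.

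Order $17$ is already treated without a computer in \cite{BCNS}. For completeness, Section~\ref{sec3} gives a condensed version of that argument, for which we claim no new idea.

\section{The nonexistence of BH(16,15) matrices by hand}\label{sec2}
Let $\omega$ be a primitive cube root of unity. Every integer relation among $1,\omega,\omega^2$ is a multiple of $1+\omega+\omega^2=0$. Hence two equal sums of equally many cube roots of unity have the same terms. We also need the following classical fact (see \cite{LamLeung}).

\begin{lemma}\label{vanish}
Let $p\neq3$ be a prime, and let $\zeta$ be a primitive $p$th root of unity. A finite multiset of pairs $(x,y)\in\mathbb{Z}_3\times\mathbb{Z}_p$ with $\sum\omega^x\zeta^y=0$ can be partitioned into sets of the form $\{\alpha\}\times\mathbb{Z}_p$ and $\mathbb{Z}_3\times\{\beta\}$.
\end{lemma}
\begin{proof}
Let $\mu(x,y)$ be the multiplicity of $(x,y)$. Since $\omega\notin\mathbb{Q}(\zeta)$, the sum $\sum_y\mu(x,y)\zeta^y$ does not depend on $x$. Therefore $\mu(x,y)-\mu(x',y)$ does not depend on $y$. Choosing $x'$ with $\mu(x',0)$ minimal, we get $\mu(x,y)=f(x)+\mu(x',y)$ with integers $f(x)\geq0$.
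\end{proof}

For the rest of this section, suppose that $H\in\mathrm{BH}(16,15)$. Divide each row by the product of its entries. Since $16\equiv1\pmod{15}$, all row products become $1$. Write
\[H_{ik}=\omega^{a_{ik}}\zeta^{b_{ik}},\qquad a_{ik}\in\mathbb{Z}_3,\quad b_{ik}\in\mathbb{Z}_5,\]
where $\zeta$ is a primitive fifth root of unity, and put $A:=[\omega^{a_{ik}}]$. The $i$th rows of $a$, $b$, and $A$ are denoted by $a_i$, $b_i$, and $A_i$. Unless stated otherwise, rows and columns are those of $a$, and distance is Hamming distance. Let $G(i,j)$ be the set of columns in which rows $i$ and $j$ agree.

\begin{lemma}\label{classes}
The rows split into at most three classes, and the following hold for $i\neq j$.
\begin{enumerate}
\item[(a)] If $i$ and $j$ are in the same class, then $a_i-a_j$ contains $0,1,2$ with multiplicities $12,2,2$, so $\langle A_i,A_j\rangle=10$. On $G(i,j)$, the vector $b_i-b_j$ takes the value $0$ at most four times, and every other value at most three times.
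\item[(b)] Otherwise the multiplicities are $2,7,7$, so $\langle A_i,A_j\rangle=-5$. The two entries of $b_i-b_j$ on $G(i,j)$ add up to $0$.
\item[(c)] In the difference of two distinct columns, the multiplicity of each value is congruent to $2$ modulo $5$.
\end{enumerate}
\end{lemma}
\begin{proof}
The only way to write $16$ as a sum of fives and threes is $5+5+3+3$. By Lemma~\ref{vanish}, the pairs $(a_{ik}-a_{jk},b_{ik}-b_{jk})$ can therefore be partitioned into
\[\{\alpha\}\times\mathbb{Z}_5,\qquad\{\alpha'\}\times\mathbb{Z}_5,\qquad\mathbb{Z}_3\times\{\beta\},\qquad\mathbb{Z}_3\times\{\beta'\}.\]
The same holds for two columns, which gives (c). The rows of $a$ and $b$ have sum $0$, so $\alpha'=-\alpha$ and $\beta'=-\beta$. We obtain the conclusions of (a) if $\alpha=0$, and those of (b) otherwise.

In particular, distinct rows are at distance $4$ or $14$. By the triangle inequality, being at distance at most $4$ is an equivalence relation, and this defines the classes. Four rows from different classes would have $6\cdot2=12$ agreements in total. This is impossible, as two of them agree in each of the $16$ columns.
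\end{proof}

The next lemma is our only use of $b$.

\begin{lemma}\label{star}
There are no rows $i\neq i'$, rows $j_1,\dots,j_4$, and distinct columns $z,k_1,\dots,k_4$ such that $G(i,j_t)=G(i',j_t)=\{z,k_t\}$ for $t=1,\dots,4$.
\end{lemma}
\begin{proof}
Otherwise $G(i,i')$ contains these five columns, so $i$ and $i'$ are in the same class. Put $d:=b_i-b_{i'}$. Applying Lemma~\ref{classes}(b) to $i,j_t$ and to $i',j_t$, and subtracting, we get
\[d_{k_1}=d_{k_2}=d_{k_3}=d_{k_4}=-d_z.\]
So on $G(i,i')$ the vector $d$ takes a nonzero value four times, or the value $0$ five times. Both contradict Lemma~\ref{classes}(a).
\end{proof}

From now on we may permute rows and columns, add a constant to a column, and replace $a$ by $-a$. These operations preserve everything that Lemmas~\ref{classes} and~\ref{star} say about $a$ and $A$. We call two rows \emph{parallel} on a set of columns if their difference is constant there. Braces around entries denote multisets.

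\begin{lemma}\label{pair}
Let $i\neq i'$ be in the same class, and let $D$ be the set of the four columns in which they differ.
\begin{enumerate}
\item[(a)] If on $D$ these rows read $(1,1,0,0)$ and $(0,0,1,1)$, and a third row reads $(x,y,x',y')$, then $\{x,y\}=\{x',y'\}$.
\item[(b)] No row $j\neq i$ is parallel to $i$ on three columns of $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
A third row of $A$ has the same inner product with $A_i$ as with $A_{i'}$. Hence $\omega^x+\omega^y=\omega^{x'}+\omega^{y'}$, which proves (a). For (b), add constants to the columns so that $i$ and $i'$ are as in (a). On $D$, the vector $a_j-a_i$ is then $(2,2,1,1)$ if $j=i'$, and a permutation of $(x-1,x,y-1,y)$ otherwise. Neither has three equal entries.
\end{proof}

Let $R=\{1,\dots,m\}$ be a largest class, so that $m\geq6$.

\begin{lemma}\label{binary}
Every column takes at most two values on $R$.
\end{lemma}
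\begin{proof}
Suppose that some column takes three values on rows $1,2,3$. Let $E$ be the set of columns that are not constant on these rows. Say that $u\geq1$ of them take three values there, and $v$ take two. Adding the three distances gives $3u+2v=12$, so $(u,v)$ is $(4,0)$ or $(2,3)$.

Let $h\in R$ with $h\geq4$. The distances from $h$ to rows $1,2,3$ also add up to $12$. Each of the $u$ columns contributes $2$ to this sum, each of the $v$ columns contributes at least $1$, and every other column contributes $0$ or $3$. Hence $(u,v)=(2,3)$, and $h$ differs from row $1$ in at most one column outside $E$. By Lemma~\ref{pair}(b), no other row is parallel to $h$ on $E$. There are at least three such $h$. So we reach a contradiction once we show that the $13$ rows $4,\dots,16$ have at most three patterns on $E$, up to adding constants.

As rows $1,2,3$ are equidistant, we may assume that on $E$ they read
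\[\begin{bmatrix}
0&0&s_1&0&0\\
\varepsilon&\varepsilon'&0&s_2&0\\
-\varepsilon&-\varepsilon'&0&0&s_3
\end{bmatrix},\qquad\varepsilon,\varepsilon',s_1,s_2,s_3\in\{\pm1\}.\]
The differences $(\varepsilon,\varepsilon',-s_1,s_2,0)$ and $(\varepsilon,\varepsilon',0,-s_2,s_3)$ contain both $1$ and $-1$ twice. If $\varepsilon=\varepsilon'$, then $s_2=-\varepsilon=-s_2$, which is absurd. Thus $\varepsilon'=-\varepsilon$ and $s_1=s_2=s_3$, and we may take $\varepsilon=s_1=1$. Each of the $13$ remaining rows of $A$ has equal inner products with $A_1,A_2,A_3$, so it is orthogonal to
\begin{align*}
A_1+\omega^2A_2+\omega A_3&=(1-\omega)\,(2+\omega,\ 0,\ -1,\ -\omega^2,\ -\omega,\ 0,\dots,0),\\
A_1+\omega A_2+\omega^2A_3&=(1-\omega)\,(0,\ 2+\omega,\ -1,\ -\omega,\ -\omega^2,\ 0,\dots,0),
\end{align*}
where the columns of $E$ are listed first. Let its pattern on $E$ be $(0,y,x_1,x_2,x_3)$. The first vector gives
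\[\omega^{-x_1}+\omega^{2-x_2}+\omega^{1-x_3}=1+1+\omega.\]
This leaves three choices for $(x_1,x_2,x_3)$, and the second vector then determines $y$.
\end{proof}

We may now assume that the rows in $R$ are $\{0,1\}$-vectors. By Lemma~\ref{classes}(a), they all have the same number of ones.

\begin{proposition}\label{sunflower}
The class $R$ is a sunflower: there are a $\{0,1\}$-vector $c$ and disjoint pairs of columns $P_1,\dots,P_m$, called petals, such that each row $i\in R$ differs from $c$ exactly on $P_i$.
\end{proposition}
\begin{proof}
Let $c$ be the columnwise majority of rows $1,2,3$. These rows differ from $c$ on disjoint sets $P_1,P_2,P_3$, which have size $2$ because all distances are $4$. Suppose that another row $h\in R$ differs from $c$ in $\ell$ columns, $r$ of which lie in $P_t$. Then $\ell+2-2r=4$, so $r=r(h)$ does not depend on $t$. If $r(h)=0$ for all $h$, then all rows in $R$ are at distance $2$ from $c$, and we are done.

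Suppose otherwise. A row with $r=2$ differs from $c$ exactly on $P_1\cup P_2\cup P_3$. It is therefore unique, and at distance $8$ from any row with $r=0$. As $m\geq5$, some row has $r=1$, say row $4$. Let $E$ be the set of the seven columns that are not constant on rows $1,\dots,4$. Three of them split these rows into two pairs, in the three possible ways, and the other four single out one row each. The ones in the former three columns are distributed among the rows as $1,1,1,3$ or $2,2,2,0$, in some order. Replacing every entry $x$ by $1-x$ if necessary, we may assume the first distribution. The four rows have equally many ones, so after reordering they read on $E$
\[\left[\begin{array}{ccc|ccc|c}
1&0&0&1&0&0&1\\
0&1&0&0&1&0&1\\
0&0&1&0&0&1&1\\
1&1&1&0&0&0&0
\end{array}\right].\]
If any other row reads $(x_1,x_2,x_3,y_1,y_2,y_3,w)$ on $E$, then Lemma~\ref{pair}(a) gives
\[\{x_1,y_1\}=\{x_2,y_2\}=\{x_3,y_3\},\qquad\{x_2,x_3\}=\{y_1,w\}.\]
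So on $E$ this row is either constant, or it takes one value three times and another four times. In the latter case $(x_1,x_2,x_3)$ is nonconstant and determines the other four entries.

Let $N$ be the number of rows that are nonconstant on $E$, including rows $1,\dots,4$. Each of them has different entries in $12$ of the $21$ pairs of columns of $E$. By Lemma~\ref{classes}(c), we have $12N\equiv21\cdot(16-2)\pmod5$. Hence $N\equiv2\pmod5$, and at least four rows are constant on $E$.

Every vector on $E$ has at least $3\cdot2+4=10$ disagreements in total with the four displayed rows. A row $h\in R$ with $h\geq5$ has $16$ disagreements with rows $1,\dots,4$, so it differs from them in at most one column outside $E$. By Lemma~\ref{pair}(b), it is parallel to no other row on $E$. These rows $h$ therefore have distinct nonconstant triples $(x_1,x_2,x_3)\in\{0,1\}^3$. Complementary triples would give distance at least $6$, so $m\leq4+3=7$.

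Likewise, every $\{0,1\}$-vector on $E$ has at least $10$ agreements in total with the displayed rows, whereas a row outside $R$ has only $8$. So each row outside $R$ has an entry $2$ on $E$, and hence at least three such entries. The constant rows lie outside $R$, so they equal $2$ throughout $E$. Every row outside $R$ thus agrees with a given constant row in at least three columns, and belongs to its class. Hence there are only two classes, and $m\geq8$, a contradiction.
\end{proof}

\begin{theorem}\label{main}
The set $\mathrm{BH}(16,15)$ is empty.
\end{theorem}
\begin{proof}
We find the configuration forbidden by Lemma~\ref{star}. By Proposition~\ref{sunflower} we have $6\leq m\leq8$. The rows in $R$ have equally many ones, so $c$ has the same number of ones on every petal. After exchanging $0$ and $1$ and ordering the columns suitably, $c$ reads $00$ on every petal, or $01$ on every petal. We note the following consequence of the multiplicities $2,7,7$, for $i\in R$ and $j\notin R$:
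\begin{equation}\label{five}
\text{if $a_j-a_i$ has the same multiset of entries on five petals, then it is $\{1,2\}$.}
\end{equation}

\emph{Case 1: each row in $R$ reads $11$ on its own petal, and $00$ on the others.}
By Lemma~\ref{pair}(a), a row $j\notin R$ has the same multiset of entries on all petals, and by \eqref{five} this is $\{1,2\}$. So for $i\in R$, the set $G(i,j)$ consists of the column of $P_i$ in which $j$ has entry $1$, and of one column $z_j$ outside the petals, which does not depend on $i$.

There are $16-m>2(16-2m)$ rows outside $R$. Hence two of them, $j$ and $j'$, agree on $P_1$ and have $z_j=z_{j'}=:z$. They agree in three columns, so they are at distance $4$. On each petal they agree in both columns or in neither, so they agree on $m-2\geq4$ petals. For each such petal $P_i$ we have $G(j,i)=G(j',i)=\{z,k_i\}$ with $k_i\in P_i$. This contradicts Lemma~\ref{star}.

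\emph{Case 2: each row in $R$ reads $10$ on its own petal, and $01$ on the others.}
Let a row $j\notin R$ read $(x_t,y_t)$ on $P_t$. Lemma~\ref{pair}(a) gives $\{x_s,y_t\}=\{y_s,x_t\}$ for all $s\neq t$. So either $x_t=y_t$ for all $t$, in which case we call $j$ \emph{flat}, or $j$ reads the same ordered pair of distinct entries on every petal. By \eqref{five}, that pair is $10$. The first column of $P_1$ minus the second therefore equals $-1$ in exactly $m-1$ rows, and Lemma~\ref{classes}(c) gives $m=8$. The petals now cover all columns. So at most one row reads $10$ on all of them, and at least seven rows are flat.

A flat row agrees with a row in $R$ once on each petal where it reads $00$ or $11$, and nowhere else. Thus it has exactly two such petals, which we call its \emph{edge}, and it reads $22$ on the other six. Two flat rows agree on at least four petals, so they are at distance $4$, and differ on exactly two petals. Hence any two edges meet, and no edge belongs to three rows. This gives at least four distinct pairwise intersecting edges, which must have a common petal.

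After renumbering, there are flat rows $j_t$ with edges $\{P_t,P_8\}$ for $t=1,\dots,4$. Rows $j_s$ and $j_t$ differ on $P_s$ and $P_t$, so they agree on $P_8$. Rows $5$ and $6$ both read $01$ on these five petals. Therefore $G(5,j_t)=G(6,j_t)=\{z,k_t\}$, with $k_t\in P_t$ and a fixed $z\in P_8$. This again contradicts Lemma~\ref{star}.
\end{proof}

\begin{remark}
Some use of $b$ is unavoidable, because \cite[Proposition~2.6]{BCNS} exhibits a cube root matrix with the required inner products. Its classes of sizes $7$ and $8$ have the shapes of Cases~1 and~2. Lemma~\ref{star} shows at a glance that it does not lift: take $i=2$, $i'=3$, $z=16$, and $j_t=k_t=10+t$.
\end{remark}

\section{The nonexistence of BH(17,15) matrices revisited}\label{sec3}
This section is not needed for Theorem~\ref{main}. The following statement contains \cite[Theorem~3.3]{BCNS}, and the proof is the eigenvalue argument of that paper in condensed form. We write $J$ for the all-ones matrix and $e$ for the all-ones vector.

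\begin{theorem}\label{second}
Let $p\equiv2\pmod3$ be a prime, let $1\leq s<p$ be an integer such that $4s-3$ is not a square, and put $n=p+3s$. Suppose that $1\in\{x,y,z\}$ for every solution in nonnegative integers of
\begin{equation}\label{system}
x+y+z=n,\qquad xy+yz+zx=s(n-1).
\end{equation}
Then $\mathrm{BH}(n,3p)$ is empty.
\end{theorem}
\begin{proof}
Given $H\in\mathrm{BH}(n,3p)$, write $H_{ik}=\omega^{a_{ik}}\zeta^{b_{ik}}$ with $\zeta$ of order $p$, and put $A:=[\omega^{a_{ik}}]$. As $3\nmid n$, we may rescale the rows and then the columns so that $a$ has equal row sums and equal column sums. Since $n<4p$, Lemma~\ref{vanish} shows that the difference of two rows, or of two columns, consists of $s$ copies of $\mathbb{Z}_3$ and $p$ copies of some $\alpha$. Its sum is $0$, so $\alpha=0$. Thus $AA^\ast=A^\ast A=3sI+pJ$.

It follows that $A$ commutes with $J$, so all its rows and columns have the same sum $\sigma$. Hence they all contain $1,\omega,\omega^2$ with the same multiplicities $x,y,z$. These satisfy \eqref{system}, because $3s+np=|\sigma|^2=n^2-3(xy+yz+zx)$. After multiplying $A$ by a cube root of unity and permuting its columns, its entries equal to $1$ are exactly the diagonal ones. Then $2A=3I-J+\sqrt{-3}\,S$, where $S$ is an integer matrix with zero diagonal and with all row and column sums equal to $y-z$.

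On $e^\perp$, the imaginary and real parts of $AA^\ast=3sI$ give $S=S^T$ and $S^2=(4s-3)I$. The trace of $S$ on $e^\perp$, which is $z-y$, is therefore an integer multiple of $\sqrt{4s-3}$. So $y=z=(n-1)/2$, and \eqref{system} gives $n=4s-3$. This contradicts $n=p+3s>4s$.
\end{proof}

\begin{corollary}
The set $\mathrm{BH}(17,15)$ is empty.
\end{corollary}
\begin{proof}
Take $p=5$ and $s=4$. If $x\geq y\geq z\geq0$ solve \eqref{system}, then $z\leq5$ and $(x-y)^2=33+34z-3z^2$. This leaves only $(x,y,z)=(12,4,1)$, so Theorem~\ref{second} applies.
\end{proof}

\section*{Statement of AI use}
This note was written by an AI system. No step of the proofs relies on a machine computation.

\begin{thebibliography}{99}
\bibitem{BCNS} W.~Bruzda, D.~Czifra, I.~Nagy, F.~Sz\"oll\H{o}si, \emph{Power projections, Gram structures, and finite-field lifting of Butson Hadamard matrices}, arXiv:2611.24322 (2026).
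\bibitem{Butson} A.~T.~Butson, \emph{Generalized Hadamard matrices}, Proc. Amer. Math. Soc. \textbf{13} (1962), 894--898.
\bibitem{CMS} D.~Czifra, M.~Matolcsi, F.~Sz\"oll\H{o}si, \emph{A nonexistence criterion and new constructions for Butson Hadamard matrices}, arXiv:2511.11230 (2025).
\bibitem{Deza} M.~Deza, \emph{Une propri\'et\'e extr\'emale des plans projectifs finis dans une classe de codes \'equidistants}, Discrete Math. \textbf{6} (1973), 343--352.
\bibitem{DF} M.~Deza, P.~Frankl, \emph{Every large set of equidistant $(0,+1,-1)$-vectors forms a sunflower}, Combinatorica \textbf{1} (1981), 225--231.
\bibitem{EKLO} R.~Egan, I.~Kotsireas, S.~London, P.~\'O~Cath\'ain, \emph{Recent progress in the construction of Hadamard matrices}, arXiv:2610.27175 (2026).
\bibitem{HHY} S.~Hu, H.~Huang, W.-H.~Yu, \emph{Heged\"us' conjecture and tighter upper bounds for equidistant codes in Hamming spaces}, arXiv:2504.07036 (2025).
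\bibitem{LamLeung} T.~Y.~Lam, K.~H.~Leung, \emph{On vanishing sums of roots of unity}, J. Algebra \textbf{224} (2000), 91--109.
\bibitem{LOS} P.~H.~J.~Lampio, P.~R.~J.~\"Osterg{\aa}rd, F.~Sz\"oll\H{o}si, \emph{Orderly generation of Butson Hadamard matrices}, Math. Comp. \textbf{89} (2020), 313--331.
\bibitem{MOSW} F.~J.~MacWilliams, A.~M.~Odlyzko, N.~J.~A.~Sloane, H.~N.~Ward, \emph{Self-dual codes over $\mathrm{GF}(4)$}, J. Combin. Theory Ser. A \textbf{25} (1978), 288--318.
\bibitem{TZ} W.~Tadej, K.~\.Zyczkowski, \emph{A concise guide to complex Hadamard matrices}, Open Syst. Inf. Dyn. \textbf{13} (2006), 133--177.
\bibitem{Winterhof} A.~Winterhof, \emph{On the non-existence of generalized Hadamard matrices}, J. Statist. Plann. Inference \textbf{84} (2000), 337--342.
\end{thebibliography}

\end{document}
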